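\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem*{Cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dv}{\operatorname{div}}

\title{A sharp curvature estimate for mean convex flows\\ by high powers of curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the mean curvature controls the whole second fundamental form when a closed embedded mean convex hypersurface of $\R^{n+1}$ moves with speed $H^\alpha$. This holds for every $\alpha>1$ if $n\le 6$, and for $1<\alpha<\gamma_n=\frac12(n-2-\sqrt{n^2-8n+8})$ if $n\ge7$. No convexity, pinching or symmetry is assumed, and at large curvature the constant depends only on $n$ and $\alpha$. Both thresholds are sharp: for $n\ge7$ and $\alpha>\gamma_n$ we construct a mean convex solution which develops a singularity modelled on a static minimal cone.
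\end{abstract}

\section{Introduction}

This paper concerns the singularities of closed embedded hypersurfaces in $\R^{n+1}$, $n\ge2$, which have positive mean curvature $H$ and move inwards with speed $H^\alpha$, where $\alpha>1$. We ask whether $H$ controls the second fundamental form $A$ up to the singular time. The answer depends on the number
\[
\gamma_n=+\infty\quad\text{if }n\le6,\qquad\qquad
\gamma_n=\frac{n-2-\sqrt{n^2-8n+8}}{2}\quad\text{if }n\ge7,
\]
which equals $2$ for $n=7$ and decreases to $1$ as $n\to\infty$. If $\alpha<\gamma_n$, we prove that every such flow satisfies
\begin{equation}\label{intro}
|A|\le \Lambda H+C,
\end{equation}
where $\Lambda$ depends only on $n$ and $\alpha$, and $C$ depends on the initial hypersurface (Theorem \ref{main}). If $\alpha>\gamma_n$, we construct a solution for which $\max|A|/\max H$ tends to infinity (Theorem \ref{cone}).

For the mean curvature flow, a bound on $|A|/H$ follows at once from the maximum principle. It is the starting point of the theory of mean convex singularities: it shows that $H$ is the right quantity by which to rescale, and that the ancient solutions obtained in the limit cannot be nonflat minimal hypersurfaces. That theory includes the convexity estimates of Huisken and Sinestrari \cite{HS}, the work of White \cite{W00,W03} and the noncollapsing estimates of \cite{SW,An,HK}. Much of it has been extended to nonlinear speeds which are homogeneous of degree one, see for example \cite{ALM1,ALM2,BH,Ly}. A particular nonhomogeneous function of $H$ is treated in \cite{AS2}.

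In degree greater than one, most of the literature deals with convex hypersurfaces, where $|A|\le H$ is automatic. Convergence to a round point was proved under pinching assumptions in \cite{S06,AS1,AMC}, and recently without them for the speeds $\sigma_k$ in \cite{LWZZ}. Risa and Sinestrari \cite{RS} constructed convex ancient ovaloids for a large class of such speeds, and pointed out that the noncollapsing tools of the mean curvature flow are not available in this setting. For mean convex data, Schulze \cite{S08} developed a weak formulation of the flow by $H^\alpha$, which has an area minimising property from the outside, and applied it to isoperimetric inequalities. To our knowledge, however, no bound on $|A|/H$ was known for general mean convex data for any $\alpha>1$. The obstacle is that the evolution equation of this ratio contains a positive reaction term with the factor $\alpha-1$.

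Our results show that the validity of the bound is decided by the theory of stable minimal hypersurfaces. The reason can be described informally as follows. Where $H$ is much smaller than $|A|$, the hypersurface is almost minimal and moves very slowly, so that its speed is almost a positive Jacobi field. For $n\le6$ a complete minimal hypersurface with such a field, and with Euclidean area growth, is flat. For $n\ge7$ there are stable cones, and near the vertex the speed behaves like $|X|^{-\gamma}$ with $\gamma\ge\gamma_n$. Then $H\sim|X|^{-\gamma/\alpha}$ has to be compared with $|A|\sim|X|^{-1}$.

The main difficulty in making this rigorous is that the equation for $H$ is of porous medium type. Disturbances travel with finite speed, and a slow point may lie next to a region where the curvature is arbitrarily large. Hence a blowup around a slow point need not converge smoothly. We rescale time by the intrinsic scale of the degenerate equation, in the spirit of \cite{DGV}, and show by De Giorgi's method that slow points occupy a set of positive measure. At almost every time the limit is a stable minimal varifold, to which the regularity theory of \cite{ScS,Wi} applies; the use of one-sided minimisation here goes back to White \cite{W00}. We then extract from the speeds a supersolution of the Jacobi equation which lies above $|A|^\alpha$, and prove a Liouville theorem which excludes it. That theorem is a variant of the decay estimates for positive Jacobi supersolutions in \cite{Si,Wa}, and the exponent $\gamma_n$ is the one which occurs in the work on generic regularity of minimisers \cite{CMS}.

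The singularities which we construct for $\alpha>\gamma_n$ have the shape of those found by Vel\'azquez \cite{V} for the mean curvature flow: a leaf of the Hardt--Simon foliation \cite{HaS} shrinks onto a quadratic cone. For $\alpha=1$ mean convexity rules them out, whereas here they arise from mean convex data without any tuning of parameters. Our results leave open the critical case $\alpha=\gamma_n$. We obtain noncollapsing only at the points of maximal mean curvature, and we make no claim about the convexity of the blowup limits.

Section 2 collects the evolution equations and the results on minimal hypersurfaces which we need. In Section 3 we prove the Liouville theorem and study limits of almost minimal boundaries. The estimate \eqref{intro} is proved in Section 4, and the conical singularities are constructed in Section 5.

\section{Preliminaries and notation}

We fix $\alpha>1$ and consider the flow
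\begin{equation}\label{flow}
\partial_tX=-H^\alpha\nu .
\end{equation}
By a {\em mean convex solution} we mean the maximal smooth solution $M_t$, $t\in[0,T)$, starting from a closed embedded hypersurface with $H>0$. We denote by $K_t$ the compact region enclosed by $M_t$, by $E_t$ its complement, by $\nu$ the outer normal and by $\mu_t$ the area measure. By the maximum principle and standard parabolic theory, $\min H$ is nondecreasing, $M_t$ stays embedded, the sets $K_t$ decrease, $T$ is finite and $|A|$ is unbounded as $t\to T$; compare \cite{S05,S08}. We write $D$ for the Euclidean derivative, and $\nabla,\Delta$ for the operators on the hypersurface.

It is convenient to write the evolution equations with a parameter $\eps>0$. We set
\[
u=H/\eps,\qquad F=u^\alpha,\qquad a=\alpha u^{\alpha-1},\qquad \ell=\log u .
\]
If the time variable is multiplied by $\eps^{\alpha-1}$, the flow becomes $\partial_tX=-\eps F\nu$. The area element is decreasing, and
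\begin{equation}\label{equ}
\partial_tu=\Delta F+|A|^2F,\qquad
(\partial_t-a\Delta)\ell=\alpha a|\nabla\ell|^2+u^{\alpha-1}|A|^2 .
\end{equation}
By Simons' identity, the Weingarten operator satisfies
\[
(\partial_t-a\Delta)A=\eps(\alpha-1)\left(au\,\nabla\ell\otimes\nabla\ell-FA^2\right)+a|A|^2A .
\]
Using Kato's inequality we deduce that, for any constant $\kappa\ge0$, the function $\psi=(|A|-\kappa)/u$ satisfies
\begin{align}
(\partial_t-a\Delta)\psi\le{}&2a\langle\nabla\ell,\nabla\psi\rangle-(\alpha-1)(\psi-\eps)\,a|\nabla\ell|^2\nonumber\\
&+u^{\alpha-1}|A|^2\left(\alpha|A|/u-\psi+(\alpha-1)\eps\right).\label{eqpsi}
\end{align}
The original flow corresponds to $\eps=1$.

Embeddedness enters through the following form of the outward minimising property of \cite{W00,S08}.

\begin{Lem}\label{trace}
Let $M_t$ be a mean convex solution of \eqref{flow} and let $f\ge0$ be a Lipschitz function with compact support in the interior of $K_0$. Then the quantity
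\[
\int f\,d\mu_t-\int_{E_t}|Df|\,dx+\int_0^t\!\!\int fH^{1+\alpha}\,d\mu_s\,ds
\]
is nonincreasing. In particular
\begin{equation}\label{tr}
\int f\,d\mu_t\le\int_{E_t}|Df|\,dx,
\end{equation}
and, for every ball such that $B_{3R}\subset K_0$,
\begin{equation}\label{area}
\mu_t(B_R)+\int_0^t\!\!\int_{B_R}H^{1+\alpha}\,d\mu_s\,ds\le C(n)R^n .
\end{equation}
\end{Lem}
\begin{proof}
By approximation we can take $f$ smooth. The derivatives of the first two integrals are $-\int(fH+D_\nu f)H^\alpha d\mu_t$ and $\int|Df|H^\alpha d\mu_t$, which gives the monotonicity. The quantity vanishes at $t=0$, and the two inequalities follow.
\end{proof}

On a minimal hypersurface we denote by $J=\Delta+|A|^2$ the Jacobi operator. A stationary integral $n$-varifold $V$ in $\R^{n+1}$ is {\em stable} if $\int|A|^2\zeta^2\le\int|\nabla\zeta|^2$ for all $\zeta$ with compact support in its regular part $\reg V$. We call $V$ {\em admissible} if, in addition, its mass in $B_R$ is at most $CR^n$ for all $R$ and its singular set has dimension at most $n-7$ (so it is empty if $n\le6$). The singular set then has zero capacity and can be ignored when bounded test functions are integrated by parts. We use the following known results.
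\begin{description}
\item[(S1)] (Wickramasekera \cite{Wi}.) If $V$ is stable and none of its tangent cones is supported on three or more half-hyperplanes with a common boundary, then its singular set has dimension at most $n-7$.
\item[(S2)] (Schoen--Simon \cite{ScS}.) A sequence of admissible varifolds with uniform mass bounds has a subsequence converging to an admissible varifold. The convergence is smooth, possibly with multiplicity, near the regular points of the limit.
\item[(S3)] (Ilmanen \cite{Il}.) The regular part of an admissible cone is connected.
\item[(S4)] (Simons \cite{Sim}; Zhu \cite{Z} for singular links.) Let an admissible cone be different from a hyperplane. Then the largest Dirichlet eigenvalue of $\Delta+|A|^2$ on compact domains of the regular part of its link has supremum at least $n-1$.
\end{description}

A {\em supersolution} on a smooth minimal hypersurface is a lower semicontinuous function $v$ with values in $[0,\infty]$ such that $Jw(x)\le0$ whenever a smooth function $w$ touches $v$ from below at $x$. Such a function is superharmonic. On a connected hypersurface it is therefore either identically infinite or finite almost everywhere. It also satisfies the weak Harnack inequality: if $v\ge c$ on a subset of measure at least $\eta$ of a compact domain, then $v\ge c/C$ on the whole domain, with $C$ depending on $\eta$ and on the geometry of a neighbourhood of the domain.

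\section{Stable minimal hypersurfaces and almost minimal boundaries}

The exponent $\gamma_n$ enters our estimate through the following result. Note that for $n\ge7$ it is the smaller root of $\gamma^2-(n-2)\gamma+n-1$.

\begin{thm}\label{liouville}
Let $\Sigma$ be a nonflat connected component of the regular part of an admissible varifold, and let $\alpha<\gamma_n$. If $v$ is a supersolution on $\Sigma$ such that $v\ge|A|^\alpha$, then $v\equiv\infty$.
\end{thm}
\begin{proof}
With multiplicity one, $\Sigma$ is itself admissible. By (S2) and the monotonicity formula, any sequence $R_j\to\infty$ has a subsequence along which $\Sigma/R_j$ converges to an admissible cone $\mathcal C$. This cone is not a hyperplane, for otherwise the convergence would be smooth near the origin and $\Sigma$ would be flat. In particular $n\ge7$. Over a compact domain of the connected manifold $\reg\mathcal C$, the hypersurface $\Sigma/R_j$ consists of finitely many graphs, which we call sheets. If the domain is large, the area of the remaining part in $B_1$ is as small as we wish.

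Suppose that $v\not\equiv\infty$. Let $\eta$ be a quarter of the volume of the unit ball of $\R^n$, and set
\[
m(R)=\sup\left\{c\ge0:\ \mathcal H^n(\{v<c\}\cap B_R)\le\eta R^n\right\},
\]
which is finite for large $R$. We have $\liminf_{R\to\infty}R^\alpha m(R)>0$. Indeed, along any blowdown sequence the function $R_j^\alpha v(R_j\,\cdot)$ lies above the power $\alpha$ of the curvature of $\Sigma/R_j$, and $A$ does not vanish identically on $\mathcal C$. By the weak Harnack inequality this function has a uniform positive lower bound on all the sheets over a large compact domain.

Fix $\alpha<\beta_1<\beta_2<\gamma_n$. Since $R^{\beta_1}m(R)\to\infty$, we can choose $R_j\to\infty$ such that
\begin{equation}\label{scales}
m(rR_j)\ge\tfrac12r^{-\beta_1}m(R_j)\qquad\text{for all }r\ge1,
\end{equation}
and such that $\Sigma/R_j\to\mathcal C$. For $x\in\reg\mathcal C$, let $\bar v(x)$ be the smallest value of $\liminf v(R_jx_j)/m(R_j)$ among all sequences $x_j\in\Sigma/R_j$ tending to $x$. By the stability of viscosity inequalities, $\bar v$ is a supersolution on $\reg\mathcal C$. It is not identically infinite, because $\{v<2m(R_j)\}\cap B_{R_j}$ has measure greater than $\eta R_j^n$.

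Let $\Omega$ be a large smooth connected compact domain in the regular part of the link. Let $\mu$ be the largest Dirichlet eigenvalue of $\Delta+|A|^2$ on $\Omega$, with eigenfunction $0\le\phi\le1$. Each sheet over $\{\rho\omega:\omega\in\Omega,\ r/8\le\rho\le r\}$ has area at least $2\eta r^n$. Hence \eqref{scales} and the weak Harnack inequality give
\[
\bar v\ge c\,r^{-\beta_1}\quad\text{on }r\Omega,\qquad r\ge1,
\]
where, by scaling, $c>0$ is independent of $r$. On the cone over $\Omega$ we have
\[
J(|x|^{-\beta}\phi)=\left(\beta^2-(n-2)\beta+\mu\right)|x|^{-\beta-2}\phi .
\]
By (S4), the coefficient is positive for $\beta=\beta_2$ if $\Omega$ is large enough. It is nonpositive for $\beta=\beta_3:=(n-2)/2>\beta_2$, since the stability of $\mathcal C$ implies $\mu\le(n-2)^2/4$. Thus, for any $\rho>0$, the function
\[
w=\left(|x|^{-\beta_2}-\rho^{\beta_3-\beta_2}|x|^{-\beta_3}\right)\phi
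\]
satisfies $w>0$ and $Jw>0$ in the interior of the part of this cone where $\rho\le|x|\le r$. It vanishes on the boundary of this region, except on $r\Omega$, where $w\le r^{-\beta_2}$. Since $\bar v$ is a positive supersolution, $\bar v/w$ cannot have a finite interior minimum, and so $\bar v\ge c\,r^{\beta_2-\beta_1}w$. Letting $r\to\infty$ we find that $\bar v=\infty$ on an open set, a contradiction.
\end{proof}

Next we show that the limits which will occur in our blowup are admissible.

\begin{Lem}\label{limits}
Let $E_j$ be open sets with smooth boundaries $M_j$. Suppose that \eqref{tr} holds for all $f\ge0$ supported in $B_{R_j}$, where $R_j\to\infty$, and that $\int_{M_j\cap B_R}|H|\to0$ for every $R$. Then, along a subsequence, $E_j$ converges in $L^1_{loc}$ to a set $E$ and $M_j$ converges to an admissible varifold $V$. Near each regular point of $V$, at least one of the two sides of $V$ is contained in $E$.
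\end{Lem}
\begin{proof}
Inequality \eqref{tr} gives area bounds, so a subsequence converges, and $V$ is stationary and integral by Allard's compactness theorem \cite{All}. In the limit
\begin{equation}\label{trV}
\int f\,d\|V\|\le\int_E|Df|\,dx .
\end{equation}
The characteristic function of $E$ is locally constant outside $\spt V$. At a regular point, let $m\ge1$ be the multiplicity and let $s\le2$ be the number of sides contained in $E$. Taking $f$ concentrated near $\spt V$ in \eqref{trV}, we obtain $m\le s$. By White's theorem \cite{W09}, when integral varifolds without boundary converge with locally bounded first variation, the associated flat chains modulo two converge as well. Hence $m\equiv s$ modulo two, and so $m=s$.

Let $\zeta\ge0$ be smooth with compact support in $\reg V$, let $d$ be the distance from $\reg V$ and let $\sigma>0$ be small. We apply \eqref{trV} to $f=\min\{1,k(\sigma\zeta-d)_+\}$ and let $k\to\infty$. We find that $m$ times the area of $\{\zeta>0\}$ is at most the sum of the areas of the $m$ normal graphs of height $\sigma\zeta$ which lie in $E$. The terms of order $\sigma^2$ give the stability inequality for $\zeta\ge0$, hence for all $\zeta$.

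By a diagonal argument, a tangent cone of $V$ is a limit of the same kind, so it satisfies \eqref{trV} and $m=s$ for a suitable set $E$. Suppose that it consists of three or more half-hyperplanes with a common boundary. By stationarity, all the wedges between them have angle less than $\pi$. One of them, with angle $\theta$ and faces of multiplicities $m_1,m_2$, lies in $E$. Consider the closed isosceles triangle with unit legs on these faces, and its product with a ball of radius $L$ in the common boundary. Let $f$ equal one on this set and decay to zero in a thin layer around it. As the layer shrinks and $L\to\infty$, inequality \eqref{trV} becomes
\[
m_1+m_2\le2\sin(\theta/2)+(m_1-1)+(m_2-1),
\]
which is false. We conclude by (S1).
\end{proof}

\section{The curvature estimate}

We can now prove our main result.

\begin{thm}\label{main}
Let $n\ge2$ and $1<\alpha<\gamma_n$. There is a constant $\Lambda=\Lambda(n,\alpha)$ such that every mean convex solution of \eqref{flow} satisfies
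\[
|A|\le\Lambda H+C\qquad\text{on }M_t,\quad t\in[0,T),
\]
for some constant $C$ depending on $M_0$. In particular, $|A|/H$ is bounded.
\end{thm}

We argue by contradiction. Suppose that for every $j$ there is a solution on which $|A|-jH$ is unbounded above. On this solution we can find $\Lambda_j\ge j$, $C_j\ge0$ and a point $(x_j,t_j)$ such that
\[
|A|\le\Lambda_jH+C_j\quad\text{for }t\le t_j,\qquad |A|\ge\tfrac9{10}\Lambda_jH\quad\text{at }(x_j,t_j).
\]
Indeed, if $|A|/H$ is unbounded we take $C_j=0$ and the first time at which the ratio reaches a large value $\Lambda_j$. Otherwise we let $\Lambda_j$ be $21/20$ times the upper limit of $|A|/H$ as $|A|\to\infty$. In both cases the point can be chosen so that $S_j=\Lambda_jH(x_j,t_j)$ is as large as we wish compared with $C_j$ and with the data of the solution, and $t_j$ is close to the singular time.

We translate $(x_j,t_j)$ to $(0,0)$, set $\eps_j=1/\Lambda_j$, and multiply lengths by $S_j$ and times by $\eps_j^{\alpha-1}S_j^{1+\alpha}$. We obtain flows $M^j_t$ in the form described in Section 2, with $\eps=\eps_j\to0$, such that
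\begin{equation}\label{norm}
|A|\le u+\kappa_j,\qquad u(0,0)=1,\qquad|A|(0,0)\ge\tfrac9{10},\qquad\kappa_j\to0 .
\end{equation}
They are defined on $[-T_j,0]$, where $T_j=S_j^2H(x_j,t_j)^{\alpha-1}t_j\to\infty$. Since $x_j$ is at a definite distance from the initial hypersurface of its flow, we can also assume that the rescaled initial regions exhaust $\R^{n+1}$. By \eqref{area}, for every $R$ and all large $j$,
\begin{equation}\label{small}
\mu^j_t(B_R)\le CR^n,\qquad\int_{-T_j}^0\int_{B_R}H^{1+\alpha}\,d\mu_t^j\,dt\le C\eps_j^{\alpha-1}R^n .
\end{equation}
The sets $E^j_t$ and the quantities $\int f\,d\mu^j_t-\int_{E^j_t}|Df|$ are monotone in $t$. By Helly's theorem we can assume that $E^j_t\to E_t$ and $\mu^j_t\to\mu_t$ for every $t\le0$. By \eqref{small} we can also assume that, for almost every $t$, we have $\int_{B_R}H\,d\mu_t^j\to0$ for all $R$. We call such times {\em good}. At a good time $M^j_t$ converges to an admissible varifold $V_t$, by Lemma \ref{limits}. Constants below are independent of $j$, and we often omit this index.

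The first step is to pass from the single point in \eqref{norm} to a set of positive measure.

\begin{Lem}\label{degiorgi}
There are $N>1$ and $c>0$ such that, for large $j$, the set $\mathcal B=\{u\le N,\ |A|\ge1/N\}$ satisfies
\[
\int_{-2}^0\mu_t^j(\mathcal B\cap B_2)\,dt\ge c .
\]
\end{Lem}
\begin{proof}
Let $\psi=(|A|-\kappa_j)/u\le1$ and
\[
G=\psi-\delta\sqrt{1+\ell^2},\qquad\delta=\frac{\alpha-1}{8(\alpha+3)} .
\]
Then $G\le1$, and $G(0,0)\ge3/4$ for large $j$. On $\{G>1/2\}$ we have $|\ell|\le1/(2\delta)$ and $u/2\le|A|\le u+1$. Hence this set lies in $\mathcal B$ for a suitable $N$, and on it $a$ is bounded above and below. The first two derivatives of $\sqrt{1+\ell^2}$ are bounded by one. Therefore \eqref{equ} and \eqref{eqpsi} give, on $\{G>1/2\}$,
\[
(\partial_t-a\Delta)G\le2a\langle\nabla\ell,\nabla G\rangle+\left[\delta(\alpha+3)-(\alpha-1)(\tfrac12-\eps)\right]a|\nabla\ell|^2+C .
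\]
For $\eps\le1/8$ the bracket is at most $-(\alpha-1)/4$. Since $\nabla a=(\alpha-1)a\nabla\ell$, Young's inequality yields $\partial_tG\le\dv(a\nabla G)+ka|\nabla G|^2+C$ for some $k=k(\alpha)>0$. Thus $Y=e^{kG}$ satisfies
\[
\partial_tY\le\dv(a\nabla Y)+C\qquad\text{on }\{Y>e^{k/2}\}.
\]

We now apply De Giorgi's iteration. Let $y_i=e^{2k/3}-2^{-i}(e^{2k/3}-e^{k/2})$ and $r_i=1+2^{-i}$. Let $m_i$ be the space-time measure of $\{Y>y_i\}$ in $B_{r_i}\times[-r_i,0]$. Put $f_i=(Y-y_i)_+\zeta_i$, where $\zeta_i$ is a standard cutoff function between two consecutive cylinders. On the support of $f_i$, the functions $Y$, $H$ and the velocity are bounded. Testing the inequality with $f_i\zeta_i$, we obtain
\[
\sup_t\int f_i^2\,d\mu_t^j+\iint(|\nabla f_i|^2+H^2f_i^2)\,d\mu_t^j\,dt\le C4^im_i .
\]
The Michael--Simon inequality \cite{MS} then gives $\iint f_i^{2+4/n}\le(C4^im_i)^{1+2/n}$, and so $m_{i+1}\le C^{i+1}m_i^{1+2/n}$. If $m_0$ were less than a fixed constant, we would have $m_i\to0$ and $Y\le e^{2k/3}$ in $B_1\times[-1,0]$. This contradicts $G(0,0)\ge3/4$.
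\end{proof}

We need two further estimates on the set where $u$ is bounded. For $L>0$ let $\chi_L(u)=\int_u^\infty(L^\alpha-s^\alpha)_+ds$. If $\zeta\ge0$ is a compactly supported Lipschitz function on $\R^{n+1}$, then \eqref{equ} and an integration by parts give
\begin{equation}\label{energy}
\frac d{dt}\int\chi_L(u)\zeta^2\,d\mu^j_t+\frac12\int_{\{u<L\}}|\nabla F|^2\zeta^2\,d\mu^j_t\le C_L\int_{\{u<L\}}\left(|\nabla\zeta|^2+\eps\zeta|D\zeta|\right)d\mu^j_t .
\end{equation}
Here we have dropped the reaction term and the derivative of the area element, which are nonpositive. In particular, $\iint_{\{u<L\}}|\nabla F|^2$ is bounded on compact subsets of space-time.

The second estimate compares the curvature of $M^j_t$ with that of a fixed smooth hypersurface $\Sigma$. In a tubular neighbourhood $U$ of $\Sigma$, let $d$ be the distance from $\Sigma$. We extend functions and tensors from $\Sigma$ to $U$ so that they are constant along the normals. We set $P=\nu\otimes\nu$, denote by $P_\Sigma$ the corresponding tensor of $\Sigma$, and let $\Theta=P-P_\Sigma$.

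\begin{Lem}\label{curv}
Let $0\le\zeta\le1$ be a Lipschitz function on $M^j_t$, supported in $\{u\le L\}$ and in a fixed compact subset of $U$. Then
\[
\int\left(|A|-|A_\Sigma|\right)^2\zeta^2\,d\mu^j_t\le C_L\int\left(|\Theta|+d+\eps\right)\left(\zeta^2+\zeta|\nabla\zeta|\right)d\mu^j_t .
\]
\end{Lem}
\begin{proof}
On the support of $\zeta$ we have $|A|\le L+1$ and $H\le\eps L$. Hence $|\nabla\Theta|\le C$ and, by the Codazzi equations, $\Delta\Theta=\nabla H\otimes\nu+\nu\otimes\nabla H+O(1)$. We write
\[
\int|\nabla\Theta|^2\zeta^2=-\int\langle\Theta,\ \zeta^2\Delta\Theta+2\zeta\nabla_{\nabla\zeta}\Theta\rangle
\]
and integrate the terms containing $\nabla H$ by parts once more. They contribute at most $C\eps\int(\zeta^2+\zeta|\nabla\zeta|)$, and the others at most $C\int|\Theta|(\zeta^2+\zeta|\nabla\zeta|)$. Finally, $|\nabla P|=\sqrt2|A|$ and $|\nabla P_\Sigma|=\sqrt2|A_\Sigma|+O(|\Theta|+d)$.
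\end{proof}

We now select a time and a component of the limit. By Lemma \ref{degiorgi}, \eqref{small} and \eqref{energy}, there are constants $c,C>0$ such that the times $t\in[-2,0]$ with
\[
\mu^j_t(\mathcal B\cap B_2)\ge c,\qquad\int_{\{u<2N\}\cap B_3}|\nabla F|^2\,d\mu^j_t\le C
\]
form a set of measure at least $c$. Hence some good time $t_*$ belongs to infinitely many of these sets. Along a subsequence, which we now fix, the restriction of $\mu^j_{t_*}$ to $\mathcal B\cap B_2$ converges to a nonzero measure bounded by $\mu_{t_*}$. Its support contains a regular point $x_*$ of $V_{t_*}$, so that
\begin{equation}\label{positive}
\liminf_{j\to\infty}\mu^j_{t_*}(\mathcal B\cap B_r(x_*))>0\qquad\text{for every }r>0 .
\end{equation}
Let $\Sigma$ be the component of $\reg V_{t_*}$ containing $x_*$. We choose $U$ so that $U\cap\spt V_{t_*}=\Sigma$.

The hypersurface $\Sigma$ is not flat. To see this, apply Lemma \ref{curv} at time $t_*$, with $\zeta$ the product of a cutoff function around $x_*$ and a function of $F$ which equals one for $u\le N$ and vanishes for $u\ge2N$. The right-hand side tends to zero, since $\nabla\zeta$ is bounded in $L^2$ and, by varifold convergence, $|\Theta|+d\to0$ in $L^2$. If $A_\Sigma$ vanished, this would contradict \eqref{positive}. {\em For $n\le6$ this already proves the theorem}, because in these dimensions $\Sigma$ must be flat, as we saw in the proof of Theorem \ref{liouville}.

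For $n\ge7$ we have to use the past of the flow. The varifolds $V_t$ may depend on $t$, and the next lemma allows us to isolate the part of them which coincides with $\Sigma$. For a compact set $Z\subset\Sigma$ and a bounded interval $I\subset(-\infty,t_*]$, we denote by $\iint_{Z\times I}$ the integral with respect to $d\mu^j_t\,dt$ over the points of $U$ which project to $Z$ and the times in $I$. We fix a smooth nonincreasing function $g$ with $g=1$ on $[0,1]$ and $g=0$ on $[2,\infty)$.

\begin{Lem}\label{local}
There is a sequence $\delta_j\to0$, with $\eps_j/\delta_j\to0$, such that the functions $\xi_j=g(d/\delta_j)$ satisfy
\[
\iint_{Z\times I}\left(|\nabla\xi_j|^2+|\Theta|^2\xi_j^2\right)\to0
\]
for all $Z$ and $I$, and $\int_{B_r(x_*)}(1-\xi_j^2)\,d\mu^j_{t_*}\to0$ for small $r$.
\end{Lem}
\begin{proof}
Let $t<t_*$ be a good time. By Lemma \ref{trace},
\[
\int f\,d\mu_{t_*}\le\int f\,d\mu_t+\int_{E_{t_*}\setminus E_t}|Df|\,dx .
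\]
Thus $\Sigma$ does not meet any open set which is disjoint from $\spt V_t$ and contained in $E_t$. By Lemma \ref{limits}, near any point of $\Sigma\cap\reg V_t$ the hypersurface $\Sigma$ lies on one side of $V_t$. By the strong maximum principle the two coincide there. Hence $d$ is smooth on $U\cap\reg V_t$, being locally either positive or identically zero.

Since $\Sigma$ and $V_t$ are minimal, on $\reg V_t$ we have $|\Delta d|\le C(d+|\nabla d|^2)$ near $Z$. Let $\zeta$ be a cutoff function which equals one near $Z$ and is supported in a thin neighbourhood of $\Sigma$. We multiply the inequality by $\zeta^2/(d+\eta)$, integrate by parts and let $\eta\to0$. This gives
\[
\int_{\{d>0\}}|\nabla\log d|^2\zeta^2\,d\mu_t\le C,
\]
with $C$ independent of $t$. For $\xi=g(d/\delta)$ we have $|\nabla\xi|\le C|\nabla\log d|$, and $\nabla\xi$ is supported in $\{\delta\le d\le2\delta\}$. Therefore $\int|\nabla\xi|^2\zeta^2d\mu_t$ is bounded uniformly in $t$ and $\delta$, and tends to zero as $\delta\to0$. The same holds for $\int|\Theta|^2\xi^2\zeta^2d\mu_t$, since $\Theta=0$ at $\mu_t$-almost every point of $\Sigma$. By dominated convergence, the integral in the statement, with $\xi$ in place of $\xi_j$, tends to zero if we let first $j\to\infty$ and then $\delta\to0$. For fixed $\delta$ we also have $\int_{B_r(x_*)}(1-\xi^2)d\mu^j_{t_*}\to0$. It is enough to let $\delta_j$ tend to zero sufficiently slowly.
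\end{proof}

We use these functions to define a lower limit of the speeds on $\Sigma$. For $x\in\Sigma$, let $v(x)\in[0,\infty]$ be the supremum of the numbers $c$ for which $x$ has a compact neighbourhood $Z\subset\Sigma$ such that
\[
\iint_{Z\times I}\mathbf 1_{\{F<c\}}\,\xi_j^2\to0\qquad\text{for every bounded interval }I\subset(-\infty,t_*].
\]
The function $v$ is lower semicontinuous. By a covering argument, if $w$ is continuous and $w<v$ on a compact set $Z$, then
\begin{equation}\label{below}
\iint_{Z\times I}\mathbf 1_{\{F<w\}}\,\xi_j^2\to0 .
\end{equation}

\begin{Lem}\label{super}
The function $v$ is a supersolution on $\Sigma$, and $v\ge|A_\Sigma|^\alpha$.
\end{Lem}
\begin{proof}
We apply Lemma \ref{curv} to the product of $\xi_j$, a cutoff function on $\Sigma$ and a cutoff function of $F$, and integrate in time. By \eqref{energy} and Lemma \ref{local} we obtain, for every $L$,
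\begin{equation}\label{Aconv}
\iint_{Z\times I}\mathbf 1_{\{u<L\}}\left(|A|-|A_\Sigma|\right)^2\xi_j^2\to0 .
\end{equation}
Since $u\ge|A|-\kappa_j$, this implies $v\ge|A_\Sigma|^\alpha$.

Suppose that $v$ is not a supersolution. By the usual perturbation of a test function, there are small concentric geodesic balls $B'\Subset B\Subset\Sigma$ and a smooth function $w$ such that
\[
Jw>0\ \text{ on }\overline B,\qquad w<v\ \text{ on }\overline B\setminus B',\qquad w>v\ \text{ at the centre}.
\]
As the balls are small, there is also $\omega\in C_c^\infty(B)$, $\omega\ge0$, with $\omega>0$ and $J\omega\le0$ on $B'$. Fix $t'\le t_*$ and define, for $t\le t'$,
\[
\lambda(t)=(1+c(t'-t))^{-\frac\alpha{\alpha-1}},\qquad W=\lambda w,\qquad\phi=W_+^{1/\alpha}.
\]
Since $\lambda'$ is a multiple of $c\lambda^{2-1/\alpha}$, for small $c>0$ we have $\partial_t\phi\le JW$ wherever $W>0$. We consider
\[
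\mathcal D_j(t)=\int(\phi-u)_+\,\omega\,\xi_j^2\,d\mu^j_t .
\]
The integrand is supported in $\{F\le W\}$. There $\phi$ is smooth, because $u>0$, and both $u$ and $F|D\phi|$ are bounded. Thus the motion of the points contributes $O(\eps_j/\delta_j)$ to the derivative of $\mathcal D_j$. Let $o(1)$ denote terms which tend to zero in $L^1$ on bounded time intervals. By \eqref{equ},
\[
\mathcal D_j'\le\int_{\{F<W\}}\left(\partial_t\phi-\Delta W-|A|^2W+\Delta(W-F)+|A|^2(W-F)\right)\omega\xi_j^2\,d\mu^j_t+o(1).
\]
Kato's inequality and an integration by parts give
\[
\int_{\{F<W\}}\Delta(W-F)\,\omega\xi_j^2\le-\int\langle\nabla(W-F)_+,\nabla(\omega\xi_j^2)\rangle=\int(W-F)_+\,\xi_j^2\,\Delta\omega+o(1),
\]
where the terms containing $\nabla\xi_j$ are controlled by \eqref{energy} and Lemma \ref{local}. The Laplacians of $W$ and $\omega$ on $M^j_t$ differ from those on $\Sigma$ by $O(|\Theta|+d+H)$. By Lemma \ref{local} and \eqref{Aconv} we can therefore replace $\Delta+|A|^2$ with the operator $J$ of $\Sigma$, and we find
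\[
\mathcal D_j'\le\int_{\{F<W\}}(\partial_t\phi-JW)\,\omega\xi_j^2\,d\mu^j_t+\int(W-F)_+\,\xi_j^2\,J\omega\,d\mu^j_t+o(1).
\]
The first integral is nonpositive. The second one is nonpositive over $B'$, and is $o(1)$ over $B\setminus B'$ by \eqref{below}. Hence, for every $t<t'$,
\[
\limsup_{j\to\infty}\mathcal D_j(t')\le\limsup_{j\to\infty}\mathcal D_j(t)\le C\lambda(t)^{1/\alpha}.
\]
Letting $t\to-\infty$, we obtain $\int(w_+^{1/\alpha}-u)_+\,\omega\xi_j^2\,d\mu^j_{t'}\to0$ for every $t'\le t_*$. By dominated convergence and the definition of $v$, it follows that $v\ge w$ in $B'$, a contradiction.
\end{proof}

\noindent{\em Proof of Theorem \ref{main} (conclusion).}
Since $\Sigma$ is not flat and $\alpha<\gamma_n$, Lemma \ref{super} and Theorem \ref{liouville} imply that $v\equiv\infty$. Thus \eqref{below} holds for every constant $w$. We apply \eqref{energy} with $L=2N$ to the function $\zeta\xi_j$, where $\zeta$ is a cutoff function around $x_*$. We multiply by $t-t_*+1$ and integrate over $[t_*-1,t_*]$. By \eqref{below} and Lemma \ref{local},
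\[
\int\chi_{2N}(u)\,\zeta^2\xi_j^2\,d\mu^j_{t_*}\to0 .
\]
Together with the last assertion of Lemma \ref{local}, this contradicts \eqref{positive}. \qed

\medskip
As a consequence, singularities can be blown up by means of the mean curvature, and they are noncollapsed at the points where it is largest.

\begin{Cor}
Let $1<\alpha<\gamma_n$ and let $M_t$ be a mean convex solution. Then $H$ is unbounded as $t\to T$. Let $(x_j,t_j)$ be points such that $H_j=H(x_j,t_j)=\max_{t\le t_j}H\to\infty$. The flows $H_j(M_{t_j+H_j^{-1-\alpha}t}-x_j)$, $t\le0$, subconverge in the pointed $C^2_{loc}$ sense to a complete ancient solution with $0\le H\le1$, $H(0,0)=1$ and $|A|\le\Lambda H$. Moreover, $M_{t_j}$ has interior and exterior tangent balls of radius $c/H_j$ at $x_j$, with $c>0$ independent of $j$.
\end{Cor}
\begin{proof}
The first assertion is immediate. The rescaled flows satisfy $H\le1$ and $|A|\le\Lambda H+o(1)$, so they are graphs on balls of a fixed radius. In these coordinates $H$ is a bounded solution of an equation of porous medium type with bounded coefficients, and is therefore uniformly H\"older continuous \cite{DGV}. Elliptic Schauder estimates give the convergence.

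Suppose that the radius of the largest interior or exterior tangent ball tends to zero after rescaling. Then two adjacent sheets converge to $C^2$ hypersurfaces which touch at the origin with opposite normals. If they are adjacent across the enclosed region, the sum of their mean curvatures at the origin is nonpositive, whereas we know that it is at least one. If they are adjacent across its complement, the gap between them has width at most $C\rho^2+o(1)$ over a disc of radius $2\rho$. We apply \eqref{tr} to a cutoff function of the disc, which is constant across the gap and decays to zero inside the enclosed region. This gives $\rho^n\le C\rho^{n+1}+o(1)$, which is false for small $\rho$.
\end{proof}

\section{Construction of the conical singularities}

In this section we assume $n\ge7$, and we set $p=[(n-1)/2]$ and $q=n-1-p$. For $X=(x',y')\in\R^{p+1}\times\R^{q+1}$ we write $x=|x'|$, $y=|y'|$ and $R=|X|$. We consider hypersurfaces which are invariant under $O(p+1)\times O(q+1)$, and describe them by their profile curves in the quadrant $x,y\ge0$.

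The cone $\mathcal C=\{py^2=qx^2\}$ is strictly area minimising. By \cite{HaS}, see also \cite{ES}, the region $\{py^2>qx^2\}$ contains a smooth invariant minimal hypersurface $\mathcal S$, asymptotic to $\mathcal C$, which meets every ray of this region exactly once. The function $\sigma=\langle X,\nu\rangle$ is a positive Jacobi field on $\mathcal S$ and is comparable to $R^{-\gamma_n}$. We scale $\mathcal S$ so that its profile starts at $(0,1)$.

\begin{thm}\label{cone}
Let $n\ge7$ and $\alpha>\gamma_n$. There is a mean convex solution of \eqref{flow}, diffeomorphic to the sphere and singular at time $T$ only at the origin, such that:
\begin{itemize}
\item $\max_{M_t}|A|\,/\max_{M_t}H\to\infty$ as $t\to T$;
\item for a suitable function $b(t)\to0$, the hypersurfaces $M_t/b(t)$ converge to $\mathcal S$ in $C^2_{loc}$;
\item as $S\to\infty$, the rescaled flows $SM_{T+S^{-1-\alpha}t}$, $t<0$, converge to the static cone $\mathcal C$ in $C^2_{loc}$ away from the origin.
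\end{itemize}
\end{thm}

We fix $\beta$ with $\gamma_n<\beta<\min\{\alpha,(n-2)/2\}$. The proof is based on a barrier for the speed which is homogeneous of degree $-\beta$.

Let $s$ be the arclength of a profile, $\theta$ the angle of its tangent and $\vartheta$ the polar angle, both measured from the $x$-axis. With $\nu=(-\sin\theta,\cos\theta)$, the principal curvatures are $-\theta_s$, $-\sin\theta/x$ and $\cos\theta/y$, with multiplicities $1$, $p$ and $q$. Therefore
\begin{equation}\label{ode}
R\vartheta_s=\sin(\theta-\vartheta),\qquad R\theta_s=q\frac{\cos\theta}{\sin\vartheta}-p\frac{\sin\theta}{\cos\vartheta}-RH .
\end{equation}

\begin{Lem}\label{barrier}
There are constants $\eta,c,C>0$ and a smooth positive invariant function $\Phi$ on $\R^{n+1}\setminus\{0\}$, homogeneous of degree $-\beta$, with the following property. If an arc of a profile starts orthogonally from the $y$-axis at $(0,b)$ and satisfies $R|H|\le\eta$, then along this arc
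\[
R\ge b/2,\qquad|A|\le C/R,\qquad\Delta\Phi+|A|^2\Phi\le-cR^{-\beta-2}.
\]
\end{Lem}
\begin{proof}
We first construct $\Phi$ on $\mathcal S$. Since $\beta^2-(n-2)\beta+n-1<0$, we have $JR^{-\beta}\le-cR^{-\beta-2}$ for large $s$. The positive function $f=R^{-\beta}/\sigma$ tends to zero, so we can choose a large $s_1$ with $f_s(s_1)<0$. Recall that $J(\sigma f)=\sigma^{-1}\dv(\sigma^2\nabla f)$. We modify $f$ on $\{s<s_1\}$ by prescribing $\dv(\sigma^2\nabla f)$ there as a smooth negative invariant function, which matches the old one at $s_1$ and has the same flux through $\{s=s_1\}$. The new function $f$ is decreasing on $[0,s_1]$, hence positive. Thus $\Phi=\sigma f$ satisfies $J\Phi\le-cR^{-\beta-2}$ on all of $\mathcal S$, and equals $R^{-\beta}$ outside a compact set. We extend it by homogeneity to $\{py^2>qx^2\}$, and by $R^{-\beta}$ elsewhere.

Now let an arc as in the statement be given, and scale it so that $b=1$. As $\eta\to0$, it converges on bounded intervals of $s$ to the profile of $\mathcal S$, together with its curvatures. Away from the axis this follows from \eqref{ode}. Near the axis it follows from Gronwall's lemma and the identity
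\[
x^p\sin\theta=\int_0^xx^p\left(q\frac{\cos\theta}y-H\right)dx .
\]
With respect to the parameter $\int ds/R$, the system \eqref{ode} is autonomous up to the term $RH$. The cone is an equilibrium, at which the linearisation has trace $-n$ and determinant $2(n-1)$. It is therefore a sink, and the trajectory of $\mathcal S$ tends to it. Hence, for small $\eta$, the arc enters a small neighbourhood of the equilibrium and stays there.

It follows that, at every point of the arc, the angles $\vartheta,\theta$ and the principal curvatures multiplied by $R$ are as close as we wish to their values at some point of $\mathcal S$. The quantity $R^{\beta+2}(\Delta\Phi+|A|^2\Phi)$ depends continuously on these data, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}]
We begin with the initial data. For small $b>0$, consider the profile with $H=1$ which starts orthogonally from $(0,b)$. By the previous proof it extends up to $R=\eta$, and its tangent is almost radial where $R/b$ is large. Along a sequence $b\to0$, these arcs converge smoothly in $\{\eta/2\le R\le\eta\}$. We continue the limit arc by a concave one, which first bends sharply until $\theta=0$ and then descends to meet the $x$-axis smoothly and orthogonally. The mean curvature is positive on the first piece because $-\theta_s$ is large, and on the second because no principal curvature is negative. Attaching small perturbations of this continuation to our arcs, we obtain embedded invariant spheres $M_0$ with
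\[
c_0\le H\le C_0,\qquad|A|\le C_0/R .
\]
Here and below, the constants are independent of $b$. The diameter is also bounded, and so $H^\alpha\le B\Phi$ on $M_0$ for some constant $B$.

Let $M_t$ be the solution, and let $(0,b(t))$ be the initial point of its profile. Since $H\ge c_0$, we have $T\le b/c_0^\alpha$, so that $T$ is small with $b$. We claim that, for small $b$,
\begin{equation}\label{boot}
H^\alpha\le2B\Phi\qquad\text{on }[0,T).
\end{equation}
Suppose that this holds on $[0,t']$. Then $RH\le CR^{1-\beta/\alpha}$. Since $\beta<\alpha$, there is a small $r_0>0$, independent of $b$, such that $RH\le\eta$ in $B_{r_0}$. Moreover, $|\partial_tR^{1+\beta}|\le C$ along the trajectories of the flow. We call a point {\em inner} if it starts in $B_{3r_0/4}$, and {\em outer} if it starts outside $B_{r_0/2}$. For small $b$, the inner points form an initial arc of the profile which stays in $B_{r_0}$, while the outer points stay outside $B_{r_0/4}$.

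Lemma \ref{barrier} applies to the inner points. With $\eps=1$ in the notation of Section 2, the speed satisfies $(\partial_t-a\Delta-a|A|^2)F=0$, whereas at inner points
\[
(\partial_t-a\Delta-a|A|^2)\Phi\ge H^{\alpha-1}R^{-\beta-2}(\alpha c-CRH)>0,
\]
provided that $r_0$ was chosen small enough.

On the outer part we have $c_0\le H\le C$. The ratio $\psi=|A|/H$ is bounded there at the initial time, and also on the boundary of this part, which consists of inner points. By \eqref{eqpsi}, we have $\partial_t\psi\le C\psi^3$ at an interior maximum where $\psi\ge1$. Since $T$ is small, $|A|\le C$ on the outer part, and hence $(\partial_t-a\Delta-a|A|^2)\Phi\ge-C\Phi$ there. The maximum principle now gives $F\le Be^{Ct}\Phi<2B\Phi$ on $[0,t']$ if $b$ is small. This proves \eqref{boot}.

We have also shown that $|A|\le C/R$ and $R\ge b(t)/2$ on $M_t$. Thus the solution is singular only at the origin, and $b(t)\to0$ as $t\to T$. We have
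\[
\max_{M_t}|A|\ge b(t)^{-1},\qquad\max_{M_t}H\le Cb(t)^{-\beta/\alpha},
\]
which gives the first assertion. Since $RH\le CR^{1-\beta/\alpha}$ tends to zero with $R$, the proof of Lemma \ref{barrier} gives the second one. It also shows that $M_t$ is close to $\mathcal C$, in a scale invariant sense, wherever $R$ and $b(t)/R$ are both small. Finally, \eqref{boot} implies $b'\ge-Cb^{-\beta}$, and so
\[
b(t)\le C(T-t)^{\frac1{1+\beta}}=o\big((T-t)^{\frac1{1+\alpha}}\big).
\]
This proves the third assertion.
\end{proof}

\end{document}
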